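# A direct proof that $kk_*(\ell,A)=KH_*(A)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cortiñas and Thom proved that their bivariant algebraic $K$-theory recovers Weibel's homotopy $K$-theory. We prove this directly from the colimit that defines $kk(\ell,A)$, by computing its terms: for $n\ge1$, the algebra $J^n\ell$ represents $K_{-n}$ modulo polynomial homotopy. The proof uses no theorem about $kk$, not even the existence of the composition product.

## 1. Introduction

Let $\ell$ be a commutative unital ring. An *algebra* is an associative, not necessarily unital $\ell$-algebra on which $\ell$ acts centrally. Fix an underlying category $\mathcal U$: sets, abelian groups, or $\ell$-modules. For an algebra $D$, let $TD$ be the free algebra on the $\mathcal U$-object underlying $D$, and let $JD=\ker(TD\to D)$. Write $[D,B]$ for the set of polynomial homotopy classes of homomorphisms, and put
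$$\{D,B\}=\operatorname*{colim}_r\,[D,M_rM_\infty B].$$
The group $kk(\ell,A)$ is a colimit of sets $\{J^n\ell,B\}$, where $B$ runs through subdivided $n$-fold loop algebras of $A$. We recall the precise definition in §6. Our aim is the main theorem of [CT].

**Theorem 1** (Cortiñas–Thom [CT, Theorem 8.2.1]). *For every $\ell$, each of the three choices of $\mathcal U$, and every algebra $A$, the comparison map*
$$kk_m(\ell,A)\longrightarrow KH_m(A)$$
*is an isomorphism of groups for all $m\in\mathbb Z$.*

**Previous work.** The proof in [CT] comes after the bivariant theory has been developed. It uses:

- the composition product (§6.2 of that paper);
- excision for $kk$ and the invertibility of suspension (§§6.3–6.4);
- the universal property (§6.6);
- quasi-homomorphisms and the invertibility of $q\ell\to\ell$ in $kk$ (§§5.2, 7.1);
- a colimit formula for $KH$ (§8.1).

Later treatments of $kk$ by spectra [Ga] and by stable $\infty$-categories [ER] quote the theorem from [CT]. There are analogues for hermitian $K$-theory [CV] and for bornological algebras [DM]. I know of no earlier proof of Theorem 1 that avoids the bivariant theory.

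**What is new.** We dispense with the first four items above, and give a short proof of the fifth. Put
$$\bar K_m(B)=\operatorname{coker}\big(\mathrm{ev}_1-\mathrm{ev}_0:K_m(B[t])\to K_m(B)\big).$$
Let $u_0=[1]\in K_0(\ell)$. Let $u_{n+1}\in K_{-n-1}(J^{n+1}\ell)$ be the boundary of $u_n$ for the extension $J^{n+1}\ell\to TJ^n\ell\to J^n\ell$.

**Theorem 2.** *For every $n\ge1$ and every algebra $B$, the map*
$$\beta:\{J^n\ell,B\}\longrightarrow\bar K_{-n}(B),\qquad [f]\longmapsto \overline{f_*u_n},$$
*is a bijection.*

To my knowledge Theorem 2 is new. It refines Theorem 1, which follows by passing to the colimit. Its proof is an induction with set-valued functors. For these functors we need only natural connecting maps, so there are no exact sequences, products or sign rules to establish.

The induction adapts Grothendieck's argument that effaceable $\delta$-functors are universal [Gr, 2.2.1]. The reduction to the class of the identity map is a Yoneda argument, in the spirit of [Hi]. The functor $J$ and classifying maps are due to Cuntz (see [Cu]). The cone comes from Karoubi–Villamayor [KV] and Wagoner [Wa]. From [CT] we take only definitions.

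## 2. Notation and classical input

An *extension* $E=(A\to B\to C)$ is a short exact sequence of algebras. It is *admissible* if $B\to C$ has a section in $\mathcal U$. Morphisms of extensions need not respect sections. Two admissible examples are
$$U_D=(JD\to TD\to D),\qquad L_B=(\Omega B\to PB\xrightarrow{\mathrm{ev}_1}B),$$
where $PB=tB[t]$ and $\Omega B=(t^2-t)B[t]$.

Write $B^+=B\oplus\ell$ for the unitalization, and $RB=R\otimes_{\mathbb Z}B$ for a ring $R$. For a nonempty countable set $X$, let $M_X$ be the ring of finitely supported $X\times X$ integer matrices. Put $M_\infty=M_{\mathbb N}$, and let $\iota:B\to M_\infty B$ be the upper left corner embedding.

Let $\mathbf K$ be the nonconnective $K$-theory spectrum. For a unital ring $R$, Weibel's spectrum is $\mathbf{KH}(R)=|\mathbf K(R^\Delta)|$, where $R^{\Delta^q}=R\otimes\mathbb Z[t_0,\dots,t_q]/(\sum t_i-1)$. Both functors extend to nonunital rings $B$ by taking the fibre of the map induced by $B\oplus\mathbb Z\to\mathbb Z$. Let $c:\mathbf K\to\mathbf{KH}$ be the canonical map.

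We use the following four standard facts.

**(K1) Excision in nonpositive degrees** ([Ba, XII], [We2, III.4, IV.10]). For every extension of rings $E=(A\to B\to C)$, the map
$$\mathbf K(A)\to\operatorname{fib}(\mathbf K(B)\to\mathbf K(C))$$
is an isomorphism on $\pi_m$ for $m\le0$. In particular, for $m\le 0$ the functor $K_m$ is split exact, and there are natural exact sequences
$$K_m(B)\to K_m(C)\xrightarrow{\partial_E}K_{m-1}(A)\to K_{m-1}(B).$$

**(K2) Matrix stability** [We2]. For $m\le0$, all diagonal corner embeddings $B\to M_XB$ induce the same isomorphism on $K_m$. For unital $B$ this is Morita invariance and continuity. The general case follows by split exactness.

**(K3) The Eilenberg swindle** [Wa]. An *infinite sum ring* is a unital ring with elements $v_0,v_1,w_0,w_1$ and a unital endomorphism $\sigma$ such that
$$w_0v_0=w_1v_1=v_0w_0+v_1w_1=1,\qquad \sigma(x)=v_0xw_0+v_1\sigma(x)w_1.$$
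All its $K$-groups vanish, because $\sigma_*=1+\sigma_*$. Its tensor product with any unital ring is again an infinite sum ring.

**(K4) Weibel's theorem** ([We1], [We2, IV.12]). The functor $\mathbf{KH}$ is homotopy invariant and matrix stable, and sends extensions to fibre sequences.

The maps $\partial_E$ and the isomorphisms in (K2) descend to $\bar K$, by naturality applied to $E[t]$ and $B[t]$. Homotopic homomorphisms induce the same map on $\bar K$.

## 3. Classifying maps

Conjugation by a product of elementary matrices is homotopic to the identity: multiply the off-diagonal entry of each factor by $t$. Applied to $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, this shows that two injections $X\to Y$ with disjoint images induce homotopic maps $M_XB\to M_YB$.

Consequently, every homomorphism $f:D\to M_XB$ has a class $[f]\in\{D,B\}$, obtained by injecting $X$ into some $\{1,\dots,r\}\times\mathbb N$. Any two injections give the same class, since both can be compared with an injection into a fresh copy of $\mathbb N$. Thus:

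> $\{D,B\}$ is the set of homomorphisms $D\to M_XB$, modulo homotopy and injections of index sets.

The identity $M_XM_\infty=M_{X\times\mathbb N}$ now gives a natural map
$$\mu:\{D,M_\infty B\}\to\{D,B\}\qquad\text{with}\qquad\mu\,\iota_*=\mathrm{id}.$$

Let $E=(A\to B\to C)$ be admissible. Then $M_XE$ and $M_XE[t]$ are admissible too. So a homomorphism $f:D\to M_XC$ has a lift $s:D\to M_XB$ in $\mathcal U$. Equivalently, there is a homomorphism $\varphi:TD\to M_XB$ *covering* $f$, which gives a morphism of extensions $U_D\to M_XE$. Define
$$\delta_E:\{D,C\}\to\{JD,A\},\qquad [f]\mapsto[\varphi|_{JD}].$$

This is well defined. Two lifts $s_0,s_1$ give homotopic restrictions, via the lift $(1-t)s_0+ts_1$ for $M_XE[t]$. A homotopy of $f$ can be covered using the same extension. Injections of index sets carry covering maps to covering maps. So do morphisms of extensions, and hence $\delta_E$ is natural in $E$.

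Define functors from algebras to sets, with distinguished elements $\epsilon_n\in G^n(J^n\ell)$, by
$$G^0=K_0,\quad \epsilon_0=[1];\qquad G^n=\{J^n\ell,-\},\quad\epsilon_n=[\mathrm{id}]\quad(n\ge1).$$
Let $\beta:G^n\to\bar K_{-n}$ be the projection for $n=0$, and the map of Theorem 2 for $n\geq1$. The latter is well defined and natural by (K2).

**Lemma 3.** *For all $n\ge0$ there are maps $\delta_E:G^n(C)\to G^{n+1}(A)$, natural in the admissible extension $E=(A\to B\to C)$, such that*
$$\delta_{U_{J^n\ell}}(\epsilon_n)=\epsilon_{n+1},\qquad \beta\,\delta_E=\partial_E\,\beta .$$

*Proof.* For $n\ge1$, use the maps just constructed. The first identity holds because the identity of $TJ^n\ell$ covers that of $J^n\ell$. The second is the naturality of $\partial$ for the morphism $U_{J^n\ell}\to M_XE$.

Let $n=0$, and let $E^+=(A\to B^+\to C^+)$. Write $x\in K_0(C)\subset K_0(C^+)$ as $[e]-[1_k]$, where $e$ is an idempotent matrix over $C^+$. Since $\ell$ acts centrally, $\hat e:\lambda\mapsto\lambda e$ is an algebra homomorphism on $\ell$. Put
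$$\delta_E(x)=\delta_{E^+}[\hat e].$$

Replacing $e$ by $e\oplus1_j$ does not change the right side. Indeed, the new block can be covered by $T\ell\to\ell\to M_j(B^+)$, which vanishes on $J\ell$.

Suppose also that $x=[e']-[1_{k'}]$. For some $j$, the idempotents $e\oplus1_{k'+j}$ and $e'\oplus1_{k+j}$ have isomorphic images. After padding with zeros, they are conjugate by an invertible matrix $g$. After further padding, they are conjugate by $g\oplus g^{-1}$, which is a product of elementary matrices by Whitehead's lemma. The associated homomorphisms are therefore homotopic. So $\delta_E(x)$ is well defined, and it is natural in $E$.

For $x=\epsilon_0$, we may take $\hat e$ to be the inclusion of the ideal $\ell\subset\ell^+$. It is covered by $T\ell\subset(T\ell)^+$, which gives the first identity. Finally, $\beta\delta_E(x)=\overline{\partial_{E^+}[e]}=\overline{\partial_Ex}$, because $[1_k]$ lifts to $K_0(B^+)$. ∎

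## 4. Proof of Theorem 2

We need a cone that splits additively. Taking a countable one makes this elementary, and avoids the theorem of Nöbeling used in [CT].

**Lemma 4.** *There is a ring $\Lambda$ containing $M_\infty$ as an ideal and as an additive direct summand, such that $K_m(\Lambda B)=0$ for all algebras $B$ and all $m\le0$.*

*Proof.* Karoubi's cone $\Gamma$ consists of the $\mathbb N\times\mathbb N$ integer matrices with finitely many distinct entries and a bounded number of nonzero entries per row and column. It contains $M_\infty$ as an ideal. It is an infinite sum ring: let $v_i$ be the matrix of $k\mapsto2k+i$, let $w_i$ be its transpose, and let
$$\sigma(x)=\sum_{k\ge0}v_1^kv_0\,x\,w_0w_1^k,$$
a block sum of countably many copies of $x$.

Let $\Lambda$ be the smallest $\sigma$-stable subring containing $M_\infty$ and the $v_i,w_i$. It is a countable infinite sum ring. The vanishing follows from (K1) and (K3), applied to $\Lambda B\to\Lambda(B^+)\to\Lambda\ell$.

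It remains to see that $\Lambda/M_\infty$ is free abelian. Enumerate $\Lambda$. Its first $k$ elements partition $\mathbb N^2$ into finitely many joint level sets. The infinite ones give a basis of a subgroup $V_k\subset\mathbb Z^{\mathbb N^2}/M_\infty$. The inclusion $V_k\subset V_{k+1}$ sends basis elements to sums over disjoint nonempty sets of basis elements, so $V_{k+1}/V_k$ is free. Hence $\bigcup_kV_k$ is free, and so is its subgroup $\Lambda/M_\infty$. ∎

The next lemma is the main step.

**Lemma 5.** *There are natural maps of sets $\alpha^n:K_{-n}\to G^n$, with $\alpha^0=\mathrm{id}$, such that $\alpha^{n+1}\partial_E=\delta_E\,\alpha^n$ for every admissible $E$ and every $n\geq 0$.*

*Proof.* An admissible extension $E$ gives a commutative diagram of extensions
$$
\begin{array}{rccccc}
E:& A&\to&B&\to&C\\
&\downarrow{\scriptstyle\iota}&&\downarrow&&\downarrow{\scriptstyle i}\\
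\widehat E:&M_\infty A&\to&\Lambda B&\to&\Lambda B/M_\infty A\\
&\|&&\uparrow&&\uparrow{\scriptstyle j}\\
\widehat A:&M_\infty A&\to&\Lambda A&\to&\Lambda A/M_\infty A,
\end{array}
$$
where $B\to\Lambda B$ is the corner embedding.

The two lower rows are admissible. This is automatic if $\mathcal U$ is the category of sets. Otherwise, each of the inclusions $M_\infty A\subset M_\infty B\subset\Lambda B$ and $M_\infty A\subset\Lambda A$ splits in $\mathcal U$. By Lemma 4 and (K1), the maps $\partial_{\widehat E}$ and $\partial_{\widehat A}$ are bijective.

The bottom row depends only on $A$, and does so functorially. Given $\alpha^n$, we may therefore define a natural map $K_{-n-1}(A)\to G^{n+1}(A)$ by
$$\alpha^{n+1}=\mu\circ\delta_{\widehat A}\circ\alpha^n\circ\partial_{\widehat A}^{-1}\circ\iota_* .$$

Let $x\in K_{-n}(C)$, and put $y=\partial_{\widehat A}^{-1}\iota_*\partial_Ex$. The map $\partial_{\widehat E}$ sends both $i_*x$ and $j_*y$ to $\iota_*\partial_Ex$. Hence $i_*x=j_*y$. By naturality of $\delta$ and $\alpha^n$,
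$$\iota_*\delta_E\alpha^n(x)=\delta_{\widehat E}\,\alpha^n(i_*x)=\delta_{\widehat E}\,\alpha^n(j_*y)=\delta_{\widehat A}\,\alpha^n(y).$$
Applying $\mu$ gives $\delta_E\alpha^n(x)=\alpha^{n+1}(\partial_Ex)$. ∎

*Proof of Theorem 2.* We check three statements.

(a) *For $n\ge1$, the map $\alpha^n$ is surjective.* By Lemmas 3 and 5 and induction, $\alpha^n(u_n)=\epsilon_n$. Represent a class in $G^n(B)$ by $f:J^n\ell\to M_\infty B$. By (K2), $f_*u_n=\iota_*x$ for some $x\in K_{-n}(B)$. Then
$$\alpha^n(x)=\mu\,\alpha^n(\iota_*x)=\mu\,\alpha^n(f_*u_n)=\mu\,f_*(\epsilon_n)=[f].$$

(b) *For $n\ge 0$, we have $\beta\alpha^n(x)=\bar x$.* This holds for $n=0$. Assume it for $n$, let $x\in K_{-n-1}(A)$, and write $\iota_*x=\partial_{\widehat A}y$. Then
$$\iota_*\beta\alpha^{n+1}(x)=\beta\delta_{\widehat A}\alpha^n(y)=\partial_{\widehat A}\beta\alpha^n(y)=\partial_{\widehat A}\bar y=\iota_*\bar x,$$
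and $\iota_*$ is bijective on $\bar K_{-n-1}$.

(c) *For $n\ge1$, the map $\alpha^n$ factors through $\bar K_{-n}$.* Suppose $x'-x=\mathrm{ev}_1z-\mathrm{ev}_0z$ with $z\in K_{-n}(B[t])$. Adding to $z$ a class from $K_{-n}(B)$, we arrange that $\mathrm{ev}_0z=x$ and $\mathrm{ev}_1z=x'$. A representative $J^n\ell\to M_XB[t]$ of $\alpha^n(z)$ is then a homotopy showing that $\alpha^n(x)=\alpha^n(x')$.

By (a) and (c), $\alpha^n$ induces a surjection $\bar K_{-n}(B)\to G^n(B)$. By (b), $\beta$ is a left inverse of it. So both maps are bijective. ∎

## 5. From negative $K$-theory to $KH$

The following is a form of the formula in [CT, §8.1]. We derive it from Weibel's definition.

**Lemma 6.** *For every algebra $B$ and every $m\le0$, the map $c$ induces an isomorphism*
$$\operatorname*{colim}_kK_{m-k}(\Omega^kB)\longrightarrow\operatorname*{colim}_kKH_{m-k}(\Omega^kB)\cong KH_m(B),$$
*where the transition maps are the boundary maps of the loop extensions.*

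*Proof.* The transition maps on the right are isomorphisms, by (K4).

We work in the $\infty$-category of spectra. Let $\tau$ be the truncation that kills positive homotopy groups. It is a left adjoint, so the maps it inverts are closed under colimits. For a spectrum-valued functor $F$, put $F^h(B)=\tau|F(B^\Delta)|$. The natural map $\tau F\to F^h$ is an equivalence if $F$ is homotopy invariant. By the definition of $\mathbf{KH}$, together with (K1) in the nonunital case, $\mathbf K^h\simeq\tau\mathbf{KH}$.

Put $F_k(B)=\tau(\mathbf K(\Omega^kB)[k])$, where $[k]$ denotes $k$-fold suspension. Consider the natural maps
$$\mathbf K(B)\longrightarrow\operatorname{cofib}\big(\mathbf K(PB)\to\mathbf K(B)\big)\longleftarrow\mathbf K(\Omega B)[1].$$
By (K1), $\tau$ inverts the second map and its suspensions. Replacing $B$ by $\Omega^kB$ and suspending $k$ times, we get natural maps $F_k\to F_{k+1}$ that induce the loop boundary maps. Let $F=\operatorname{colim}_kF_k$.

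Realization commutes with cofibres and sequential colimits, and $\Omega$ and $P$ commute with $(-)^\Delta$. So $F^h$ is obtained by the same construction with $\mathbf{KH}$ in place of $\mathbf K$. The map in the statement is therefore $\pi_mF(B)\to\pi_mF^h(B)$, and it suffices to show that $F$ is homotopy invariant.

By split exactness, $\pi_mF(B[t])=\pi_mF(B)\oplus\pi_mF(PB)$. The loop extension of any algebra of the form $PD$ is split by the homomorphism $q(t)\mapsto q(st)$. Since $\Omega^kPB\cong P\Omega^kB$, all transition maps in the colimit $\pi_mF(PB)$ vanish. Thus $\pi_mF(PB)=0$. ∎

## 6. Proof of Theorem 1

**The definition** [CT, §6.1]. Subdivide the interval barycentrically $p$ times, into $2^p$ edges. Let $P_pB$ consist of the families of polynomials in $B[t]$, one for each edge, that agree at common vertices and vanish at the initial endpoint. Evaluation at the other endpoint gives an extension
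$$L_{p,B}=(\Omega_pB\to P_pB\to B),\qquad L_{0,B}=L_B.$$
The last vertex map induces morphisms $L_{p,B}\to L_{p+1,B}$ that are the identity on $B$. By definition,
$$kk(\ell,A)=\operatorname*{colim}_{n,p}\ \{J^n\ell,\Omega_p^nA\}.$$
(In [CT] each loop coordinate has its own subdivision index. Equal indices are cofinal.)

For $B=\Omega_p^nA$, the transition from $n$ to $n+1$ is the classifying map $\delta_{L_B}$, written $f\mapsto\rho_BJ(f)$ in [CT], followed by $\Omega B\to\Omega_pB$. Addition is concatenation of loops.

**Degree zero.** Removing one edge at a time exhibits $P_pB$ as an iterated extension of copies of $PB$. By (K4), $\mathbf{KH}(P_pB)=0$. So the boundary map $\partial_p$ of $L_{p,B}$ is an isomorphism in $KH$.

In the diagram $(n,p)\mapsto KH_{-n}(\Omega_p^nA)$, the maps in the $n$-direction are therefore isomorphisms. The row $n=0$ is constant, so all maps in the diagram are isomorphisms, and its colimit is $KH_0(A)$.

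By Lemma 3, $\beta$ commutes with the transition maps. Taking colimits over $n\ge1$ and $p\ge0$ gives
$$kk(\ell,A)\xrightarrow{\ \beta\ }\operatorname*{colim}_{n,p}\bar K_{-n}(\Omega_p^nA)\xrightarrow{\ c\ }\operatorname*{colim}_{n,p}KH_{-n}(\Omega_p^nA)=KH_0(A).$$
The composite is
$$[f]\longmapsto\partial_p^{-n}\,f_*\,\partial_U^{\,n}[1],\tag{$*$}$$
where $\partial_U$ denotes the boundary maps of the extensions $U_{J^k\ell}$. This is the action of $[f]$ on $[1]\in KH_0(\ell)$, which is the comparison map of [CT, §8.2].

The map $\beta$ is bijective by Theorem 2. The map $c$ is surjective by Lemma 6, already on the terms with $p=0$.

To see that $c$ is injective, let $B=\Omega_p^nA$, and suppose that $x\in K_{-n}(B)$ maps to zero in $KH_0(A)$. Then $c(x)=0$ in $KH_{-n}(B)$. By Lemma 6 applied to $B$, some iterated loop boundary $\partial^kx\in K_{-n-k}(\Omega^kB)$ vanishes. The $k$-fold transition map is $\partial^k$ followed by $\Omega^kB\to\Omega_p^kB$, so $\bar x$ vanishes in the colimit. Hence $(*)$ is bijective.

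**Additivity.** Concatenation is a homomorphism $\Omega_pB\times\Omega_pB\to\Omega_{p+1}B$. Its restriction to either factor extends to a morphism $L_{p,B}\to L_{p+1,B}$ over the identity of $B$: keep the path constant on the other half of the interval. So both restrictions induce the transition map $\partial_{p+1}\partial_p^{-1}$ on $KH$. Since $KH$ preserves finite products, $(*)$ is additive.

**All degrees.** Let $\Sigma=\Gamma/M_\infty$. For $m\ge0$, the graded groups of [CT, (1) and §6.4] are
$$kk_m(\ell,A)=kk(\ell,\Omega^mA),\qquad kk_{-m}(\ell,A)=kk(\ell,\Sigma^mA),$$
and the comparison map is $(*)$ for $\Omega^mA$ or $\Sigma^mA$.

The loop extension gives $KH_0(\Omega^mA)\cong KH_m(A)$. Since $\Sigma$ is torsion-free, $M_\infty A\to\Gamma A\to\Sigma A$ is an extension, and $\mathbf{KH}(\Gamma A)=0$ by (K3) and (K4). So (K4) also gives $KH_0(\Sigma^mA)\cong KH_{-m}(A)$. The theorem in every degree now follows from the case of degree zero. ∎

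## References

[Ba] H. Bass, *Algebraic K-theory*, Benjamin, 1968.

[CT] G. Cortiñas and A. Thom, *Bivariant algebraic K-theory*, J. reine angew. Math. 610 (2007), 71–123; arXiv:math/0603531.

[CV] G. Cortiñas and S. Vega, *Bivariant Hermitian K-theory and Karoubi's fundamental theorem*, arXiv:2012.09260.

[Cu] J. Cuntz, *Bivariant K-theory and the Weyl algebra*, K-Theory 35 (2005), 93–137.

[DM] A. Datta and D. Mukherjee, *Bivariant K-theory for bornological algebras*, arXiv:2611.28329.

[ER] E. Ellis and E. Rodríguez Cirone, *Homotopy structures realizing algebraic kk-theory*, arXiv:2412.19936.

[Ga] G. Garkusha, *Algebraic Kasparov K-theory. I*, arXiv:1004.0918.

[Gr] A. Grothendieck, *Sur quelques points d'algèbre homologique*, Tôhoku Math. J. 9 (1957), 119–221.

[Hi] N. Higson, *A characterization of KK-theory*, Pacific J. Math. 126 (1987), 253–276.

[KV] M. Karoubi and O. Villamayor, *K-théorie algébrique et K-théorie topologique I*, Math. Scand. 28 (1971), 265–307.

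[Wa] J. B. Wagoner, *Delooping classifying spaces in algebraic K-theory*, Topology 11 (1972), 349–370.

[We1] C. Weibel, *Homotopy algebraic K-theory*, Contemp. Math. 83 (1989), 461–488.

[We2] C. Weibel, *The K-book*, Graduate Studies in Mathematics 145, Amer. Math. Soc., 2013.
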